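\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[titletoc,title]{appendix}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\hd}{\hat{\mathrm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BVY}{\mathrm{BVY}}
\newcommand{\FK}{\mathrm{FK}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diam}{diam}
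\DeclareMathOperator{\dist}{dist}

\title{Non-local characterizations of Sobolev spaces force a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brezis--Van Schaftingen--Yung functional characterizes Sobolev functions on PI spaces. We prove a converse. If this functional is finite for all Sobolev functions on a length space whose porous sets are null, then the space is PI-rectifiable, and in particular it is a Lipschitz differentiability space. No doubling condition is assumed. If the space is compact, connected and doubling, then it is a PI space for its length metric. Both results come from a general principle: on a length space, a scale-invariant Sobolev inequality of dimension $Q$ implies the $q$-Poincar\'e inequality for all large $q$, and $q>Q$ suffices in the subcritical case. Counterexamples show that the role of the length metric is essential.
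\end{abstract}

\noindent\textbf{MSC} (2020)\textbf{:} 30L15, 30L99, 46E35, 46E36

\section{Introduction}

The formulas of Bourgain--Brezis--Mironescu \cite{BBM} and Brezis--Van Schaftingen--Yung (BVY) \cite{BVY} recover the Sobolev norm of a function from its differences. They have been extended to PI spaces, that is, to complete doubling spaces with a Poincar\'e inequality \cite{DMS,DLYYZ,HYYZ}. Han, Xu and Zhu \cite{HXZ} asked how much geometry such formulas really need. For \emph{Lipschitz} functions, they obtained two-sided BVY estimates on Lipschitz differentiability spaces with suitable density bounds, with neither doubling nor a Poincar\'e inequality. For general functions, Hyt\"onen, Yang, Yuan and Zhao \cite{HYYZ} showed that the BVY functional dominates the Sobolev energy on every complete doubling space when $p>1$. Their opposite bound uses the Poincar\'e inequality. This leads to the following question.
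\begin{center}
\emph{On which spaces is the BVY functional finite for every Sobolev function?}
\end{center}
We show that such spaces are much closer to PI spaces than the Lipschitz theory suggests. Let $(X,\d,\mm)$ be a metric measure space, and put $V(x,y):=\mm(B_{\d(x,y)}(x))$.

\begin{definition}\label{def:bvy}
Let $p\geq1$. We say that $X$ satisfies $(\BVY_p)$ if every $u$ in the Newtonian Sobolev space $N^{1,p}(X)$ satisfies
\[
\varlimsup_{\lambda\to+\infty}\lambda^p(\mm\times\mm)\Big(\big\{(x,y):|u(x)-u(y)|>\lambda\,\d(x,y)V(x,y)^{1/p}\big\}\Big)<+\infty .
\]
For $N>0$, we say that $X$ satisfies $(\BVY_{p,N})$ if the same holds with $\d(x,y)^N$ in place of $V(x,y)$.
\end{definition}

The first normalization is that of \cite{DLYYZ,HYYZ}, and the second is that of \cite{BVY,HXZ}. They are equivalent on Ahlfors $N$-regular spaces. Both conditions are qualitative, and both ask for only one half of the characterization.

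Our first theorem is a converse to the results of \cite{HXZ}. Its hypothesis on porous sets is Assumption (A) of that paper, which holds in every Lipschitz differentiability space. We write $\theta_N^-$ and $\theta_N^+$ for the lower and upper $N$-densities of $\mm$.

\begin{theorem}[Theorem \ref{T5}]\label{I1}
Let $X$ be a length space, or more generally a space of bounded turning, in which porous sets are $\mm$-null. Suppose that for some $p\geq1$ either $(\BVY_p)$ holds, or $(\BVY_{p,N})$ holds and $\theta^-_N>0$ $\mm$-a.e. Then $X$ is PI-rectifiable, and Lipschitz maps from $X$ into Banach spaces with the Radon--Nikod\'ym property are differentiable $\mm$-a.e.
\end{theorem}

For doubling measures we obtain a true Poincar\'e inequality, and mere connectedness is enough. We denote by $\hd$ the length metric induced by $\d$.

\begin{theorem}[Theorem \ref{T4}]\label{I2}
Let $X$ be compact, connected and doubling with exponent $Q$, and suppose that $(\BVY_p)$ holds. Then $\hd$ is finite and induces the topology of $X$, and $(X,\hd,\mm)$ is a PI space with a $q$-Poincar\'e inequality for every $q>Q$ with $q\geq p$. Moreover, $\d$ and $\hd$ are bi-Lipschitz equivalent if $X$ is of bounded turning, or if $p\geq Q$ and $p>1$.
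\end{theorem}

A $q$-Poincar\'e inequality with $q>1$ implies $(\BVY_q)$ on complete doubling spaces \cite[Theorem 1.1]{HYYZ}. We therefore get a non-local characterization of PI spaces.

\begin{corollary}
A compact doubling space of bounded turning, for example a geodesic one, is a PI space if and only if it satisfies $(\BVY_p)$ for some $p\geq1$.
\end{corollary}

Behind these results is a statement that does not mention non-local functionals. It is classical that doubling and a Poincar\'e inequality imply a Sobolev inequality \cite{HK,SC}, and that the converse fails with the same exponent. It turns out that on length spaces the converse holds once the exponent is allowed to grow. The inequality we assume is the weak form $(\mathrm S_{p,Q})$ of Definition \ref{def:FK}. For $p<Q$ it follows from the usual inequality
\begin{equation}\label{sob}
\Big(\fint_{B}|v|^{\frac{pQ}{Q-p}}\,\d\mm\Big)^{\frac{Q-p}{Q}}\leq C\fint_{B}\big(R^ph^p+|v|^p\big)\,\d\mm ,
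\end{equation}
where $v$ is continuous, vanishes outside $B=B_R(x)$, and has upper gradient $h$.

\begin{theorem}[Theorem \ref{T3}]\label{I3}
Let $X$ be connected and satisfy $(\mathrm S_{p,Q})$. Then $(X,\hd,\mm)$ is a geodesic PI space with a $q$-Poincar\'e inequality for every $q>Q$ with $q\geq p$.
\end{theorem}

\begin{remark}
The bound $q>Q$ is sharp. Two copies of $\R^n$, $n\geq2$, glued at a point satisfy $(\mathrm S_{1,n})$, but have no $n$-Poincar\'e inequality. On a complete non-compact Riemannian manifold, doubling and Gaussian upper bounds for the heat kernel are equivalent to a relative Faber--Krahn inequality \cite{Gr}, which implies $(\mathrm S_{2,Q})$ for some $Q$. So Gaussian \emph{upper} bounds and doubling already give a scale-invariant $L^q$-Poincar\'e inequality for some $q<\infty$. A version without doubling is given in Corollary \ref{C5}.
\end{remark}

The proofs do not construct families of curves. We apply De Giorgi's iteration to the slabs $\{|u-\ell|<t\}$ of an arbitrary function $u$. If $t$ is at least of the order of the radius times the $L^q$-mean of the gradient, then every slab meeting half of a ball fills a fixed fraction of the ball. Only boundedly many such slabs can be disjoint, so the \emph{range} of $u$ has small Lebesgue measure. On a connected set this bounds the oscillation of $u$.

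The next example shows that bounded turning cannot be dropped from Theorem \ref{I1}, and that the threshold $p\geq Q$ in Theorem \ref{I2} is sharp. Its dimensions $Q$ are dense in $(1,\infty)$.

\begin{counterexample}\label{CE}
Let $m\geq3$ be odd, let $b\geq2$ be an integer, and let $Q=1+\log b/\log m$. There is a compact connected Ahlfors $Q$-regular space which satisfies $(\BVY_p)$ for all $1<p<Q$, and in which no subset of positive measure is PI-rectifiable. If $Q<2$, no subset of positive measure is a Lipschitz differentiability space.
\end{counterexample}

We do not know whether $(\BVY_p)$ with $2\leq p<Q$ forces Rademacher's theorem for $\d$ itself when bounded turning fails.

Several ingredients are known. The passage from a non-local estimate to a Faber--Krahn inequality is modelled on the use of pseudo-Poincar\'e inequalities \cite{SC}. That Sobolev inequalities imply doubling is classical \cite{Gr,KMR}. Coulhon \cite{Cou} derived heat kernel lower bounds from upper bounds and a supercritical Sobolev-type inequality, which is close in spirit to Theorem \ref{I3}. The last step of Theorem \ref{I1} follows Cheeger--Kleiner \cite{CK} and Bate--Li \cite{BL}, and uses Eriksson-Bique's theorem \cite{EB}. The space in Counterexample \ref{CE} is a shortcut Laakso space. These spaces and their non-differentiable maps are due to Bate and Wald \cite{BW}, building on \cite{LLR,Sch}; what we add there is the BVY estimate.

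Section \ref{S2} fixes notation and lists the results we quote. Section \ref{S3} contains the two basic estimates. Theorems \ref{I2} and \ref{I3} are proved in Section \ref{S4}, Theorem \ref{I1} in Section \ref{S5}, and Counterexample \ref{CE} in the appendix.

\section{Preliminaries}\label{S2}

A metric measure space $(X,\d,\mm)$ is a complete separable metric space with more than one point, together with a Borel measure that is positive and finite on each open ball $B_r(x)$. We set
\[
\theta_N^-(x):=\varliminf_{r\to0}\frac{\mm(B_r(x))}{r^N},\qquad \theta_N^+(x):=\varlimsup_{r\to0}\frac{\mm(B_r(x))}{r^N}.
\]
The length metric $\hd(x,y)\in[0,+\infty]$ is the infimum of the lengths of curves from $x$ to $y$, and its balls are denoted by $\hat B_r(x)$. The space is of \emph{$L$-bounded turning} if any two points $x,y$ lie in a connected set of diameter at most $L\d(x,y)$. Length spaces have this property with $L=2$.

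\begin{definition}[Doubling]
The space is \emph{doubling with exponent $Q>0$} if, for some $D\geq1$,
\begin{equation}\label{dbl}
\mm(B_r(x))\geq D^{-1}(r/s)^Q\,\mm(B_s(x))
\end{equation}
for all $x\in X$ and $0<r\leq s$. It is \emph{pointwise doubling} if for $\mm$-a.e.\ $x$ we have $\varlimsup_{r\to0}\mm(B_{2r}(x))/\mm(B_r(x))<+\infty$.
\end{definition}

A Borel function $g\geq0$ is an \emph{upper gradient} of $u$ if $|u(\gamma(0))-u(\gamma(1))|\leq\int_\gamma g$ for all rectifiable curves $\gamma$. The space $N^{1,p}(X)$ is a Banach space with norm $\|u\|^p:=\|u\|_{L^p}^p+\inf_g\|g\|_{L^p}^p$, see \cite{HKST}. For a Lipschitz function $u$, we denote by $\Lip(u)(x)$ and $\lip(u)(x)$ the upper and lower limits of $r^{-1}\sup_{B_r(x)}|u-u(x)|$ as $r\to0$. The function $\lip(u)$ is an upper gradient of $u$.

\begin{definition}[PI spaces]
A \emph{$q$-Poincar\'e inequality} holds if there is $C$ such that
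\[
\fint_{B_r(x)}|u-u_{B_r(x)}|\,\d\mm\leq Cr\Big(\fint_{B_{Cr}(x)}g^q\,\d\mm\Big)^{1/q}
\]
for all balls and all continuous $u$ with upper gradient $g$. A doubling space with a $q$-Poincar\'e inequality for some $q<\infty$ is a \emph{PI space}. A space is \emph{PI-rectifiable} if, up to a null set, it is covered by countably many subsets of PI spaces, in the sense of \cite{EB}.
\end{definition}

In a PI space the inequality extends to all locally integrable $u$ \cite[Section 8.4]{HKST}.

\begin{definition}[Faber--Krahn inequality]\label{def:FK}
Let $p\geq1$, $Q,A>0$, let $B=B_R(x)$ and let $K\subset X$ be Borel. We say that $\FK(B,K)$ holds, with constants $A,p,Q$, if
\begin{equation}\label{FK}
\mm\big(K\cap\{v=1\}\big)\leq A\Big(\frac{\mm(\{v>0\})}{\mm(B)}\Big)^{p/Q}\int_X\big(R^ph^p+v^p\big)\,\d\mm
\end{equation}
for every continuous $v:X\to[0,1]$ vanishing outside $B$ and every upper gradient $h$ of $v$. We say that $X$ satisfies $(\mathrm S_{p,Q})$ if $\FK(B,X)$ holds for all balls $B$ with the same $A$.
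\end{definition}

Inequality \eqref{sob} implies $(\mathrm S_{p,Q})$, by Chebyshev's inequality and the inclusion $\{v=1\}\subset\{v>0\}$.

A set $S$ is \emph{porous at $x\in S$} if $\dist(z,S)$ is not $o(\d(z,x))$ as $z\to x$, and it is \emph{porous} if this happens at each of its points. The space $X$ is a \emph{Lipschitz differentiability space} if it is covered by countably many Borel charts $(U,\phi)$, with $\phi:X\to\R^n$ Lipschitz, such that each Lipschitz function $u$ has at a.e.\ $x\in U$ a unique linear $\d_xu$ with
\[
u(y)-u(x)=\d_xu\big(\phi(y)-\phi(x)\big)+o(\d(x,y)).
\]
It is an \emph{RNP differentiability space} if the same holds for Lipschitz maps into every Banach space with the Radon--Nikod\'ym property. We use the following results.

\begin{theorem}\label{known}
Let $X$ be a metric measure space.
\begin{itemize}
\item[\bf(a)] {\rm\cite{MMPZ}, \cite[Section 3.4]{HKST}.} If porous sets are null, then $X$ is pointwise doubling. In pointwise doubling spaces the Lebesgue differentiation theorem holds, also for Bochner integrable functions.
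\item[\bf(b)] {\rm\cite{Keith,Bate}.} Suppose $X$ is pointwise doubling and is covered, up to a null set, by countably many Borel sets $K_i$ such that $\Lip(u)\leq C_i\lip(u)$ a.e.\ on $K_i$ for all Lipschitz $u$. Then $X$ is a Lipschitz differentiability space.
\item[\bf(c)] {\rm\cite{SchL}.} In a Lipschitz differentiability space, $\Lip(u)=\lip(u)$ a.e.\ for every Lipschitz $u$.
\item[\bf(d)] {\rm\cite{Bate}.} Each $n$-dimensional chart $(U,\phi)$ of a Lipschitz differentiability space splits into countably many pieces, each carrying $n$ $\phi$-independent Alberti representations.
\item[\bf(e)] {\rm\cite[Theorem 1.1]{EB}.} $X$ is an RNP differentiability space if and only if it is PI-rectifiable and porous sets are null.
\end{itemize}
\end{theorem}

The conclusion in (d) means the following. There are cones $\mathcal C_1,\dots,\mathcal C_n\subset\R^n$ such that any non-zero vectors $w_i\in\mathcal C_i$ form a basis. For each $i$, the restriction of $\mm$ to the piece is an integral of measures $\mm_\gamma\ll\mathcal H^1|_{\mathrm{Im}\,\gamma}$, where the $\gamma$ are bi-Lipschitz maps from compact subsets of $\R$ with $(\phi\circ\gamma)'\in\mathcal C_i\setminus\{0\}$ a.e.

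\section{From the BVY functional to level sets}\label{S3}

\subsection{A Faber--Krahn estimate}

Let $W(x,y)$ denote $V(x,y)$ if $(\BVY_p)$ is assumed, and $\d(x,y)^N$ if $(\BVY_{p,N})$ is assumed. Put
\[
F(u):=(\mm\times\mm)\Big(\big\{(x,y):|u(x)-u(y)|>\d(x,y)W(x,y)^{1/p}\big\}\Big).
\]
Both hypotheses say that $\varlimsup_{\lambda\to+\infty}\lambda^pF(u/\lambda)<+\infty$ for all $u\in N^{1,p}(X)$.

\begin{lemma}\label{baire}
Under either hypothesis there are $C_0,\varrho>0$ such that $F(w)\leq C_0\|w\|^p$ whenever $\|w\|\leq\varrho$.
\end{lemma}

\begin{proof}
By Fatou's lemma along a.e.\ convergent subsequences, $F$ is lower semicontinuous on $N^{1,p}(X)$. Hence the sets
\[
\mathcal A_k:=\{u:\lambda^pF(u/\lambda)\leq k\text{ for all }\lambda\geq k\},\qquad k\in\N,
\]
are closed, and they cover $N^{1,p}(X)$. By Baire's theorem some $\mathcal A_k$ contains a closed ball, with centre $u_0$ and radius $\sigma>0$. Let $0<\|w\|\leq\varrho:=\sigma/(2k)$ and $\lambda:=\sigma/(2\|w\|)\geq k$. Then $u_1:=u_0+2\lambda w\in\mathcal A_k$ and $w=\frac12(u_1/\lambda-u_0/\lambda)$. Therefore
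\[
F(w)\leq F(u_1/\lambda)+F(u_0/\lambda)\leq2k\lambda^{-p}=2k(2/\sigma)^p\|w\|^p. \qedhere
\]
\end{proof}

\begin{proposition}\label{PFK}
Assume $(\BVY_p)$ or $(\BVY_{p,N})$. Let $K$ be a bounded Borel set and $r_0>0$. Suppose that for all $x\in K$, inequality \eqref{dbl} holds for $0<r\leq s\leq r_0$, and $W(x,y)\leq DV(x,y)$ whenever $\d(x,y)\leq r_0$. Then there is $A$ such that $\FK(B_R(x_0),K)$ holds with constants $A,p,Q$ for all $x_0\in K$ and $R\leq r_0/2$.
\end{proposition}

\begin{proof}
Let $B=B_R(x_0)$, and let $M$ be the measure of the $r_0$-neighbourhood of $K$. Take $v$ and $h$ as in Definition \ref{def:FK}. We may assume that $h\in L^p$ and $\mu:=\mm(\{v>0\})>0$. Put $\alpha:=\mu/\mm(B)$. If $2D\alpha\geq1$, then
\[
\mm(\{v=1\})\leq(2D\alpha)^{p/Q}\int_Xv^p\,\d\mm,
\]
and we are done. Otherwise set $r:=2R(2D\alpha)^{1/Q}<2R$.

Let $x\in K\cap\{v=1\}$. Since $B\subset B_{2R}(x)$, \eqref{dbl} gives $\mm(B_r(x))\geq2\mu$. Also $\mm(\{x\})\leq\mu$. Hence
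\[
r_x:=\sup\{t>0:\mm(B_t(x))<2\mu\}\in(0,r].
\]
The closed ball of radius $r_x$ about $x$ has measure at least $2\mu$, so $v$ vanishes on a part of it of measure at least $\mu$. Each $y$ in this ball satisfies $V(x,y)\leq2\mu$, and so $\d(x,y)W(x,y)^{1/p}\leq r(2D\mu)^{1/p}$. Consequently, the function $w:=r(4D\mu)^{1/p}v$ satisfies
\[
F(w)\geq\mu\,\mm(K\cap\{v=1\}).
\]
If $\|w\|\leq\varrho$, Lemma \ref{baire} yields $\mm(K\cap\{v=1\})\leq4DC_0r^p\|v\|^p$. If $\|w\|>\varrho$, then
\[
\mm(\{v=1\})\leq\mu\leq M^2/\mu\leq4DM^2\varrho^{-p}r^p\|v\|^p .
\]
In both cases \eqref{FK} follows, because
\[
r^p\|v\|^p\leq2^p(2D\alpha)^{p/Q}\int_X(R^ph^p+r_0^pv^p)\,\d\mm. \qedhere
\]
\end{proof}

\subsection{A level set estimate}

\begin{proposition}\label{slab}
Suppose that $\FK(B,K)$ holds for $B=B_R(x_0)$ with constants $A,p,Q$. Let $q>Q$ and $q\geq p$, and put
\[
\gamma:=\frac pQ-\frac pq>0,\qquad\kappa:=\frac{\mm(B\setminus K)}{\mm(B)}.
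\]
There is $c_1=c_1(p,q,Q)>0$ such that the following holds with $c_0:=c_1A^{-1/\gamma}$. Let $u$ be continuous with upper gradient $g$, let $t>0$ satisfy
\begin{equation}\label{tchoice}
R\Big(\fint_Bg^q\,\d\mm\Big)^{1/q}\leq2t,
\end{equation}
and define
\[
P:=\Big\{\ell\in\R:\mm\big(B_{R/2}(x_0)\cap\{|u-\ell|<t/2\}\big)>2\kappa\,\mm(B)\Big\}.
\]
Then:
\begin{itemize}
\item[\bf(a)] $\mm(B\cap\{|u-\ell|<t\})>c_0\mm(B)$ for every $\ell\in P$;
\item[\bf(b)] $\mathcal L^1(P)\leq4t/c_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $\ell\in\R$. The function
\[
f:=\max\big\{|u-\ell|/t,\ \d(\cdot,x_0)/R\big\}
\]
is continuous, and $g/t+1/R$ is an upper gradient of it. For $k\geq0$ put
\[
\tau_k:=\frac{1+2^{-k}}2,\qquad a_k:=\frac{\mm(\{f<\tau_k\})}{\mm(B)}\leq1,\qquad v_k:=\min\{1,2^{k+2}(\tau_k-f)^+\}.
\]
Then $v_k=1$ on $\{f<\tau_{k+1}\}$, and $\{v_k>0\}$ is the open set $\{f<\tau_k\}\subset B$. Thus $h_k:=2^{k+2}(g/t+1/R)\chi_{\{f<\tau_k\}}$ is an upper gradient of $v_k$. By H\"older's inequality and \eqref{tchoice},
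\[
\frac1{\mm(B)}\int_X(R^ph_k^p+v_k^p)\,\d\mm\leq C_p2^{kp}a_k^{1-p/q}.
\]
Applying \eqref{FK} to $v_k$, we get
\begin{equation}\label{DG}
a_{k+1}\leq\kappa+C_pA\,2^{kp}a_k^{1+\gamma}.
\end{equation}
Let $\beta:=2^{p/\gamma}>1$ and $c_0:=(2\beta C_pA)^{-1/\gamma}$. By \eqref{DG},
\begin{equation}\label{DG2}
a_k\leq c_0\beta^{-k}\quad\Longrightarrow\quad a_{k+1}\leq\kappa+\tfrac12c_0\beta^{-k-1}.
\end{equation}

Suppose that $a_0\leq c_0$. If $a_k\leq c_0\beta^{-k}$ for all $k$, then $\mm(\{f<1/2\})=0$. Otherwise let $k+1$ be the first index at which this bound fails. Then \eqref{DG2} shows that $\frac12c_0\beta^{-k-1}<\kappa$, and hence that $a_{k+1}\leq2\kappa$. In both cases $\mm(\{f<1/2\})\leq2\kappa\,\mm(B)$, which means that $\ell\notin P$. This proves (a).

Points of $P$ at mutual distances at least $2t$ give disjoint sets in (a). So a maximal family of such points has at most $1/c_0$ elements, and the intervals of radius $2t$ about them cover $P$. This proves (b).
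\end{proof}

If $K=X$, then $\kappa=0$. Non-empty open sets have positive measure, so $P$ contains $u(B_{R/2}(x_0))$. Minimizing over $t$ gives an inequality of Sard type.

\begin{corollary}\label{sard}
If $\FK(B_R(x_0),X)$ holds, then every continuous $u$ with upper gradient $g$ satisfies
\[
\mathcal L^1\big(u(B_{R/2}(x_0))\big)\leq\frac{2R}{c_0}\Big(\fint_{B_R(x_0)}g^q\,\d\mm\Big)^{1/q}.
\]
\end{corollary}

\section{Poincar\'e inequalities for the length metric}\label{S4}

\begin{theorem}\label{T3}
Let $X$ be connected and satisfy $(\mathrm S_{p,Q})$, and let $q>Q$, $q\geq p$. Then $\hd$ is a complete geodesic metric inducing the topology of $X$, and $\mm$ is doubling for both metrics. With $c_0$ as in Proposition \ref{slab},
\begin{equation}\label{vol}
c_0\,\mm(B_R(x))\leq\mm(\hat B_R(x))\leq\mm(B_R(x)),
\end{equation}
and every continuous $u$ with upper gradient $g$ satisfies
\begin{equation}\label{morrey}
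\sup_{y,z\in\hat B_{R/2}(x)}|u(y)-u(z)|\leq\frac{2R}{c_0}\Big(\fint_{\hat B_R(x)}g^q\,\d\mm\Big)^{1/q}.
\end{equation}
If $X$ is of $L$-bounded turning, then $\d\leq\hd\leq(8L/c_0)\d$.
\end{theorem}

\begin{proof}
There are four steps.

\paragraph{Step 1: volumes.}
Suppose that $u\geq0$ is continuous, that $u(x)=0$, and that $1$ is an upper gradient of $u$. Proposition \ref{slab}(a), with $K=X$, $t=R/2$ and $\ell=0$, gives
\begin{equation}\label{sub}
\mm\big(B_R(x)\cap\{u<R/2\}\big)>c_0\,\mm(B_R(x)).
\end{equation}
The choice $u=\d(x,\cdot)$ shows that $\mm$ is doubling. In particular $X$ is proper.

For $\epsilon>0$, let $u_\epsilon(y)$ be the minimum of $R$ and the infimum of the sums $\sum_i\d(x_{i-1},x_i)$ over finite chains from $x$ to $y$ with steps shorter than $\epsilon$. Then $|u_\epsilon(y)-u_\epsilon(z)|\leq\d(y,z)$ whenever $\d(y,z)<\epsilon$, so \eqref{sub} applies to $u_\epsilon$. The closed sets $\{u_\epsilon\leq R/2\}$ decrease as $\epsilon\downarrow0$. By properness and the Arzel\`a--Ascoli theorem, their intersection is $\{\hd(x,\cdot)\leq R/2\}$. This proves the first inequality in \eqref{vol}. The second holds because $\d\leq\hd$. Hence $\mm$ is also doubling for $\hd$.

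\paragraph{Step 2: topology.}
By \eqref{vol} and doubling, the balls $\hat B_\epsilon(z)$ with $z$ in a fixed $\d$-bounded set have measures bounded from below. So $\d$-bounded sets are totally bounded for $\hd$. Let $y_i\to y$ in $\d$. Every subsequence has a further subsequence that is Cauchy for $\hd$. Since $X$ is proper, $\hd$ is lower semicontinuous, so along this subsequence
\[
\hd(y_i,y)\leq\varliminf_j\hd(y_i,y_j)\longrightarrow0.
\]
Thus $\hd$ and $\d$ induce the same topology. The sets $\{\hd(x,\cdot)<+\infty\}$ are therefore open, and they partition $X$. By connectedness, $\hd$ is finite. It is a proper length metric, so it is complete and geodesic. Curves have the same length in both metrics, so upper gradients are the same too.

\paragraph{Step 3: the Poincar\'e inequality.}
A function vanishing outside $\hat B_R(x)$ vanishes outside $B_R(x)$, and $\mm(\hat B_R(x))\leq\mm(B_R(x))$. Hence $(X,\hd,\mm)$ satisfies $(\mathrm S_{p,Q})$ with the same constant. Its balls are connected, so $u(\hat B_{R/2}(x))$ is an interval. Corollary \ref{sard}, applied in $(X,\hd,\mm)$, is then \eqref{morrey}.

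\paragraph{Step 4: bounded turning.}
Let $x\neq y$ and $R:=4L\d(x,y)$. The ball $B_{R/2}(x)$ contains a connected set containing $x$ and $y$. The function $u=\hd(x,\cdot)$ is continuous with upper gradient $1$, and $u(B_{R/2}(x))$ contains $[0,\hd(x,y)]$. Corollary \ref{sard} gives $\hd(x,y)\leq2R/c_0$.
\end{proof}

\begin{theorem}\label{T4}
Let $X$ be compact, connected and doubling with exponent $Q$, and suppose that $(\BVY_p)$ holds. Then $X$ satisfies $(\mathrm S_{p,Q})$, so all the conclusions of Theorem \ref{T3} hold. If $p\geq Q$ and $p>1$, then $\d$ and $\hd$ are bi-Lipschitz equivalent.
\end{theorem}

\begin{proof}
Proposition \ref{PFK}, with $K=X$ and $r_0=4\diam X$, gives $\FK(B_R(x),X)$ for $R\leq2\diam X$. For larger $R$ the ball is still $X$, and the right side of \eqref{FK} increases with $R$. Thus $(\mathrm S_{p,Q})$ holds.

Now let $p\geq Q$ and $p>1$. Suppose that $r:=\d(x,y)>0$ and $\hd(x,y)\geq2^{k+2}r$ for an integer $k\geq1$. We must bound $k$. Constants below do not depend on $x,y,k$. Put $\mu:=\mm(B_r(x))$ and
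\[
v:=\frac1k\sum_{i=1}^k\min\Big\{1,\Big(2-\frac{\hd(x,\cdot)}{2^ir}\Big)^+\Big\}.
\]
This function equals $1$ on $\hat B_r(x)$ and $0$ on $\hat B_r(y)$. It has the upper gradient
\[
h:=\frac1k\sum_{i=1}^k(2^ir)^{-1}\chi_{\{2^ir\leq\hd(x,\cdot)\leq2^{i+1}r\}},
\]
in which at most two terms are non-zero at each point. Since $p\geq Q$, we have $\mm(B_{2^{i+2}r}(x))\leq C2^{ip}\mu$. Therefore
\[
\|h\|_{L^p}^p\leq Ck^{1-p}r^{-p}\mu,\qquad\|v\|_{L^p}\leq Ck^{-1}2^k\mu^{1/p}\leq Ck^{-1}r^{-1}\mu^{1/p}.
\]
The last step uses that $2^kr$ is at most the $\hd$-diameter of $X$, which is finite by compactness.

For $(x',y')\in\hat B_r(x)\times\hat B_r(y)$ we have $\d(x',y')V(x',y')^{1/p}<C_1r\mu^{1/p}$. By \eqref{vol} and doubling, the function $w:=C_1r\mu^{1/p}v$ thus satisfies
\[
F(w)\geq c\mu^2,\qquad\|w\|^p\leq Ck^{1-p}\mu^2\leq Ck^{1-p}\mm(X)^2.
\]
For large $k$ this contradicts Lemma \ref{baire}.
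\end{proof}

\section{PI-rectifiability without doubling}\label{S5}

Without doubling, the Faber--Krahn inequality is available only on pieces $K$ of the space. The error term $\kappa$ in Proposition \ref{slab} was included for this purpose.

\begin{proposition}\label{P5}
Let $X$ be of $L$-bounded turning, and suppose that porous sets are null. Suppose that $X$ is covered, up to a null set, by countably many compact sets $K$ with the following property. There are constants $A,p,Q,D,r_0$, depending on $K$, such that for each $x\in K$ inequality \eqref{dbl} holds for $0<r\leq s\leq r_0$, and $\FK(B_R(x),K)$ holds for $R\leq r_0/2$. Then $X$ is an RNP differentiability space and is PI-rectifiable.
\end{proposition}

\begin{proof}
Fix such a set $K$ and $q>\max\{p,Q\}$. The points at which $K$ is porous form a porous Borel set. By Theorem \ref{known}(a), almost every $x\in K$ is thus a density point of $K$ at which $K$ is not porous. We call these points \emph{good}.

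\paragraph{Step 1.}
{\bf Claim:} Let $x$ be good and $0<\epsilon<1/4$. There is $R_0>0$ such that, for all $R<R_0$, all $1$-Lipschitz $u$ and all $y$ with $\d(x,y)<R/(4L)$,
\begin{equation}\label{asym}
|u(y)-u(x)|\leq\frac{4t}{c_0},\qquad t:=R\max\Big\{\Big(\fint_{B_R(x)}\lip(u)^q\,\d\mm\Big)^{1/q},\,2\epsilon\Big\}.
\end{equation}

Choose $R_0\leq r_0/2$ so that two conditions hold for $R<R_0$. First, each $z\in B_{R/4}(x)$ has a point $z'\in K$ with $\d(z,z')<\epsilon R/2$. Second,
\[
2\kappa:=2\,\frac{\mm(B_R(x)\setminus K)}{\mm(B_R(x))}<D^{-1}(\epsilon/4)^Q.
\]
For such $z$ and $z'$ we have
\[
B_{\epsilon R/2}(z')\subset B_{R/2}(x)\cap\{|u-u(z)|<t/2\}.
\]
By \eqref{dbl} at $z'$,
\[
\mm(B_{\epsilon R/2}(z'))\geq D^{-1}(\epsilon/4)^Q\mm(B_{2R}(z'))>2\kappa\,\mm(B_R(x)).
\]
So the set $P$ of Proposition \ref{slab} contains $u(B_{R/4}(x))$. The points $x$ and $y$ lie in a connected subset of $B_{R/4}(x)$. Hence $P$ contains the interval between $u(x)$ and $u(y)$, and Proposition \ref{slab}(b) proves the claim.

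\paragraph{Step 2.}
Let $u$ be $1$-Lipschitz, and let $x$ be a good point which is a Lebesgue point of $\lip(u)^q$. In \eqref{asym} take $R=5L\d(x,y)$, let $y\to x$, and then let $\epsilon\to0$. We obtain
\[
\Lip(u)(x)\leq\frac{20L}{c_0}\lip(u)(x).
\]
By Theorem \ref{known}(b), $X$ is a Lipschitz differentiability space.

\paragraph{Step 3.}
Let $f:X\to\mathbb V$ be Lipschitz, where $\mathbb V$ has the Radon--Nikod\'ym property. We may assume that $\mathbb V$ is separable. Choose unit functionals $\ell_k$ with $\|e\|=\sup_k\ell_k(e)$ for all $e\in\mathbb V$, and set $f_k:=\ell_k\circ f$. Let $(U,\phi)$ be a piece of a chart as in Theorem \ref{known}(d). Removing a null set, we assume that all the $f_k$ are differentiable at every point of $U$.

Let $G_i$ be the set of $x\in U$ for which there are $w_i\in\mathcal C_i\setminus\{0\}$ and $e_i\in\mathbb V$ such that $\d_xf_k(w_i)=\ell_k(e_i)$ for all $k$. This set is analytic, hence measurable. If $\gamma$ is a curve fragment in the $i$-th Alberti representation, then $f\circ\gamma$ is differentiable a.e. By the chain rule, $\mathcal H^1$-almost every point of $U\cap\mathrm{Im}\,\gamma$ belongs to $G_i$. Hence $\mm(U\setminus G_i)=0$.

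For $x\in\bigcap_iG_i$, define the linear map $Df(x):\R^n\to\mathbb V$ by $w_i\mapsto e_i$. Then $\ell_k\circ Df(x)=\d_xf_k$ for all $k$. This identity determines $Df(x)$, and shows that $Df$ is strongly measurable, by Pettis' theorem. Splitting $U$ further, we may assume that $Df$ is bounded on $U$.

Let $x\in U$ be a good point, a density point of $U$ and a Lebesgue point of $\chi_UDf$. The functions
\[
u_k:=\ell_k\circ\big(f-Df(x)\circ\phi\big)
\]
are uniformly Lipschitz, and $\lip(u_k)\leq C\|Df-Df(x)\|$ a.e.\ on $U$, with $C$ independent of $k$. Therefore
\[
\lim_{R\to0}\ \sup_k\fint_{B_R(x)}\lip(u_k)^q\,\d\mm=0.
\]
Since $R_0$ in the claim does not depend on $u$, \eqref{asym} gives $\sup_k|u_k(y)-u_k(x)|=o(\d(x,y))$. So $f$ is differentiable at $x$, and the differential is unique because the $\d_xf_k$ are. Thus $X$ is an RNP differentiability space. It is PI-rectifiable by Theorem \ref{known}(e).
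\end{proof}

\begin{theorem}\label{T5}
Let $X$ be of bounded turning, and suppose that porous sets are null. Assume $(\BVY_p)$, or assume $(\BVY_{p,N})$ and $\theta_N^->0$ a.e. Then $X$ is an RNP differentiability space and is PI-rectifiable.
\end{theorem}

\begin{proof}
By Theorem \ref{known}(a), for almost every $x$ there is an integer $k$ such that $\mm(B_{2r}(x))\leq2^k\mm(B_r(x))$ for all $r\leq1/k$. Under the second hypothesis we may also require that $r^N\leq2^k\mm(B_r(x))$ for these $r$. For fixed $k$, such points form a Borel set, which we exhaust by compact sets $K$ up to a null set. Each $K$ satisfies the assumptions of Proposition \ref{PFK} with $Q=k$, $D=2^k$ and $r_0=1/k$. Now apply Proposition \ref{P5}.
\end{proof}

The same argument applies to the Sobolev inequality in its Euclidean form.

\begin{corollary}\label{C5}
Let $X$ be of bounded turning and let $1\leq p<N$. Suppose that $\theta_N^+<+\infty$ a.e., and that $\|v\|_{L^{Np/(N-p)}}\leq S\|v\|$ for all continuous $v\in N^{1,p}(X)$ with bounded support. Then $X$ is an RNP differentiability space and is PI-rectifiable.
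\end{corollary}

\begin{proof}
For $v$ as in Definition \ref{def:FK} we have $\mm(\{v=1\})\leq S^p\mm(\{v>0\})^{p/N}\|v\|^p$. So for $R\leq1$, $\FK(B_R(x),X)$ holds with $Q=N$ and
\[
A=S^p\big(\mm(B_R(x))/R^N\big)^{p/N}.
\]
Proposition \ref{slab}(a) with $u=0$ shows that $c_0<1$, that is, $A>c_1^\gamma$. Hence $\mm(B_R(x))\geq cR^N$ for all $x\in X$ and $R\leq1$. Together with $\theta_N^+<+\infty$, this shows that $X$ is pointwise doubling, and that no set is porous at a density point where $\theta_N^+$ is finite. So porous sets are null. Proposition \ref{P5} now applies, with $K$ ranging over compact sets on which $\sup_{r\leq1}r^{-N}\mm(B_r(x))$ is bounded.
\end{proof}

\begin{appendices}
\section{Proof of Counterexample \ref{CE}}

The proof has five steps. Constants $c,C$ depend only on $m,b,p$.

\paragraph{Step 1: the space.}
For $j\geq1$ put
\[
\delta_j:=m^{-j},\qquad W_j:=[0,1]\cap(\delta_j\Z\setminus\delta_{j-1}\Z),\qquad T_j:=[0,1]\cap\delta_j(\Z+\tfrac12).
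\]
Let $Y$ be the quotient of $[0,1]\times\{0,\dots,b-1\}^{\N}$ in which $(t,z)$ and $(t,z')$ are identified if, for some $j$, we have $t\in W_j$ and $z,z'$ differ only in the $j$-th digit. We call $t$ the \emph{height}. Let $\mm$ be the image of the product of Lebesgue measure and the uniform measures on the digits. Let $\rho((t,z),(t',z'))$ be the least length of a path in $[0,1]$ from $t$ to $t'$ that meets $W_j$ whenever $z_j\neq z_j'$. The Laakso space $(Y,\rho,\mm)$ is compact, geodesic and Ahlfors $Q$-regular, and has a $1$-Poincar\'e inequality \cite{Laa,CK2}. Note that $\dist(t,W_j)\leq\delta_j$ for all $t\in[0,1]$, and that
\begin{equation}\label{rho}
\rho\big((t,z),(t',z')\big)\leq|t-t'|+4\sup_{j:\,z_j\neq z'_j}\dist(t,W_j).
\end{equation}
Since $m$ is odd, $T_j\subset T_{j+1}$. Also $\dist(T_J,W_i)\geq\delta_J/2$ for $i\leq J$.

A \emph{gate of level $j$}, for $j$ even, is a set of $b$ points
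\[
G=\big\{\big(t,(z_1,\dots,z_{j-1},a,1,0,0,\dots)\big):0\leq a<b\big\},\qquad t\in T_j.
\]
Its $\rho$-diameter is $\delta_j$. Two distinct points in gates of levels at most $J$ have different heights in $T_J$, or differ in a digit $i\leq J+1$. Hence
\begin{equation}\label{sep}
\text{the points of the gates of levels $\leq J$ are $\tfrac12\delta_{J+1}$-separated for $\rho$.}
\end{equation}

Let $k_j:=1+\lceil Q^{-1}\log_mj\rceil$ and $\eta_j:=m^{-k_j}$. This sequence is non-increasing and comparable to $j^{-1/Q}$. A \emph{chain} is a finite sequence of steps of two kinds. A step between any two points costs their $\rho$-distance. A \emph{jump} between two points of a gate of level $j$ costs $\eta_j\delta_j$. Let $\d(x,y)\leq\rho(x,y)$ be the infimum of the costs of chains from $x$ to $y$, and let $X:=(Y,\d,\mm)$.

\paragraph{Step 2: the metric.}
{\bf Claim:} If $\d(x,y)<r$, then either $\rho(x,y)\leq9mr$, or there is a gate $G$ of some level $j$ such that
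\begin{equation}\label{gate}
\eta_j\delta_j<r<\delta_j,\qquad\rho(x,G)\leq9mr,\qquad\rho(y,G)\leq9mr.
\end{equation}

Since $\rho\leq3$, we may assume that $\delta_{J+2}/2\leq r<\delta_{J+1}/2$ for some $J\geq0$. Take a chain of cost less than $r$. Its heights trace a path in $[0,1]$ of length less than $r$. The $i$-th digit changes only when this path meets $W_i$, or at a jump of level $i$.

Suppose first that the chain has no jump of level at most $J$. If its endpoints differ in a digit $i\leq J$, then $W_i$ is within $r$ of the initial height. For $i>J$, the set $W_i$ is within $\delta_{J+1}\leq2mr$ of it. By \eqref{rho},
\begin{equation}\label{nojump}
\rho(x,y)\leq9mr.
\end{equation}

Suppose next that there is a jump of level at most $J$. Its height lies in $T_{J+1}$, so the path meets no $W_i$ with $i\leq J+1$. The odd digits of index at most $J+1$ are then constant along the chain. At a gate of level $j\leq J$, the last non-zero one among them has index $j+1$. So all jumps of level at most $J$ have the same level $j$. They have the same height, because $r<\delta_j$, and the digits before the $j$-th never change. Thus all these jumps take place in one gate. Applying \eqref{nojump} before the first and after the last of them proves the claim.

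If $\d(x,y)=0$, then letting $r\to0$ in the claim forces $j\to\infty$ in \eqref{gate}, and so $\rho(x,y)=0$. Thus $\d$ is a metric, and $X$ is homeomorphic to the compact connected space $Y$. By the claim and \eqref{sep}, each $\d$-ball of radius $r$ is covered by $C$ $\rho$-balls of radius $Cr$. Hence $X$ is Ahlfors $Q$-regular.

\paragraph{Step 3: the BVY estimate.}
Let $1<p<Q$, and choose $\epsilon>0$ with $(1+\epsilon)p<Q$. Let $u\in N^{1,p}(X)$ have upper gradient $g\in L^p$. Since $\d\leq\rho$, $g$ is also an upper gradient of $u$ on $Y$. Let $Mg$ be its maximal function on $Y$. We estimate the measure of
\[
E:=\big\{(x,y):|u(x)-u(y)|>\lambda\,\d(x,y)^{1+Q/p}\big\}.
\]
For $r\in2^{\Z}$ put $s_r:=\lambda r^{Q/p}$. For a gate point $a$, let $B_{r,i}(a)$ be the $\rho$-ball about $a$ of radius $18m\,2^ir$.

Let $x,y$ be Lebesgue points of $u$ with $r/2\leq\d(x,y)<r$. We use the claim and telescope the Poincar\'e inequality, which holds without dilation on the geodesic space $Y$ \cite{HK}. This gives
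\[
|u(x)-u(y)|\leq Cr\Big(Mg(x)+Mg(y)+\sum_{a\in G}\ \sum_{i\geq0:\,2^ir\leq\delta_j}2^i\fint_{B_{r,i}(a)}g\,\d\mm\Big),
\]
where the sum appears only in the case \eqref{gate}. Indeed, for the largest admissible $i$ the balls $B_{r,i}(a)$, $a\in G$, contain a common ball of comparable radius. So if $(x,y)\in E$, one of the following holds:
\begin{itemize}
\item[(i)] $\max\{Mg(x),Mg(y)\}>cs_r$;
\item[(ii)] $x$ and $y$ lie within $\rho$-distance $9mr$ of a gate $G$ of level $j$, and for some $a\in G$ and $i\geq0$ with $2^ir\leq\delta_j$,
\[
\fint_{B_{r,i}(a)}g\,\d\mm>\sigma_{r,i}:=c2^{-(1+\epsilon)i}s_r .
\]
\end{itemize}
The pairs of type (i) have total measure at most
\[
C\lambda^{-p}\sum_rs_r^p\,\mm(\{Mg>cs_r\})\leq C\lambda^{-p}\|g\|_{L^p}^p.
\]
In (ii), fix $r$ and $i$. By \eqref{sep}, the balls $B_{r,i}(a)$ have bounded overlap. So the number of points $a$ that occur is at most
\[
C(2^ir)^{-Q}\sigma_{r,i}^{-1}\int_{\{g>\sigma_{r,i}/2\}}g\,\d\mm.
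\]
Each of them accounts for a set of pairs of measure at most $Cr^{2Q}$. The total measure of type (ii) is thus at most
\[
C\lambda^{-p}\sum_{i\geq0}2^{((1+\epsilon)p-Q)i}\sum_r\sigma_{r,i}^{p-1}\int_{\{g>\sigma_{r,i}/2\}}g\,\d\mm\leq C\lambda^{-p}\|g\|_{L^p}^p.
\]
Here we used that $p>1$ and that $\sigma_{r,i}$ is a geometric sequence in $r$. Hence $\lambda^p(\mm\times\mm)(E)\leq C\|g\|_{L^p}^p$ for all $\lambda>0$, and $(\BVY_p)$ holds.

\paragraph{Step 4: failure of PI-rectifiability.}
From now on $i$ and $j$ are even. Let $A_j$ be the set of $(t,z)$ such that the base-$m$ digits of $t$ in positions $j+1,\dots,j+k_j$ all equal $(m-1)/2$, and $(z_{j+1},\dots,z_{j+k_j})=(1,0,\dots,0)$. Then $\mm(A_j)=\eta_j^Q$, so $\sum_j\mm(A_j)=+\infty$. For $j<i$, the sets $A_j$ and $A_i$ are disjoint if $i<j+k_j$, and independent otherwise. By the Borel--Cantelli lemma for pairwise non-positively correlated events, almost every point lies in infinitely many $A_j$.

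Let $\xi(0)=1$, $\xi(1)=-1$, and $\xi(a)=0$ for $a\geq2$. Define
\[
\psi_j(t):=\min\{\dist(t,\delta_j\Z),\delta_{j+1}\},\qquad u_j(t,z):=\eta_j\,\xi(z_j)\,\psi_j(t).
\]
The function $u_j$ is well defined on $Y$ and is $\eta_j$-Lipschitz for $\rho$. For $x\in A_j$, let $x_j$ be obtained from $x$ by changing its $j$-th digit so that the value of $\xi$ changes. By \eqref{rho}, $x$ and $x_j$ lie within $\rho$-distance $2\eta_j\delta_j$ of the same gate of level $j$. Therefore
\begin{equation}\label{jump}
\d(x,x_j)\leq5\eta_j\delta_j,\qquad|u_j(x)-u_j(x_j)|\geq\eta_j\delta_{j+1}.
\end{equation}

Fix $s>Q$, and consider $f:=(u_j)_j:X\to\ell_s$. This map is Lipschitz for $\rho$, since $\sum_j\eta_j^s<+\infty$. Across a gate of level $j$ only the coordinate $u_j$ changes, and by at most $\eta_j\delta_j$. So $f$ is Lipschitz for $\d$. By \eqref{jump}, the quotient $(f(x_j)-f(x))/\d(x,x_j)$ is a multiple of the $j$-th basis vector and has norm at least $1/(5m)$.

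Let $S$ be a compact set of positive measure. Since $X$ is doubling, $S$ is not porous at its density points. At such a point $x$, we may replace $x_j$ by a point of $S$ at distance $o(\d(x,x_j))$ from it. So at almost every $x\in S$, there are difference quotients of $f|_S$, along a sequence tending to $x$, with no convergent subsequence. Thus $f|_S$ is not differentiable at $x$ in any finite-dimensional chart. Porous subsets of $S$ are null, so $S$ is not PI-rectifiable, by Theorem \ref{known}(e).

\paragraph{Step 5: failure of differentiability for $Q<2$.}
Now $\sum_j\eta_j^2<+\infty$. Let $S$ be a measurable set of positive measure. Fix $0<\tau<\min\{\mm(S),1/(180m^2)\}$, and choose $j_0$ with $\sum_{j\geq j_0}\eta_j^2\leq\tau^3$. Put
\[
\Sigma_j(t,z):=\sum_{j_0\leq i\leq j}\eta_i\,\xi(z_i)\,\psi_i'(t).
\]
Let $\vartheta_j=1$ if $|\Sigma_i|\leq\tau$ for all $i<j$, and $\vartheta_j=0$ otherwise. Then $\vartheta_j$ depends only on $z_1,\dots,z_{j-1}$ and on the component of $[0,1]\setminus\delta_j\Z$ containing $t$. Since $u_j$ vanishes at heights in $\delta_j\Z$, the product $\vartheta_ju_j$ is well defined and continuous on $Y$. Set
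\[
u:=\sum_{j\geq j_0}\vartheta_ju_j.
\]
The $t$-derivatives of the partial sums are the stopped sums $\Sigma_j$, which are bounded by $2\tau$. Hence $u$ is $2\tau$-Lipschitz for $\rho$. Across a gate of level $j$ it changes by at most $2\sum_{i\geq j}\eta_i\delta_{i+1}\leq\eta_j\delta_j$. So $u$ is $1$-Lipschitz for $\d$.

By Kolmogorov's maximal inequality in the variable $z$, the set $\Omega$ on which all $\vartheta_j$ equal $1$ has measure at least $1-\tau$. Thus $\mm(S\cap\Omega)>0$. For $x\in\Omega\cap A_j$ with $j\geq j_0$, \eqref{jump} gives
\[
|u(x)-u(x_j)|\geq\eta_j\delta_{j+1}-2\sum_{i\geq j+2}\eta_i\delta_{i+1}\geq\tfrac12\eta_j\delta_{j+1}.
\]
Hence $\Lip(u)\geq1/(10m)$ a.e.\ on $\Omega$.

On the other hand, for almost every $x=(t,z)$ there are infinitely many $J$ with $\dist(t,T_J)\geq\delta_{J+1}/2$. For such $J$ and $r=\delta_{J+2}/2$, no chain from $x$ of cost less than $r$ has a jump of level at most $J$. By \eqref{nojump},
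\[
\lip(u)(x)\leq18m\tau<1/(10m).
\]
Restricting $u$ to $S$ does not increase $\lip(u)$, and does not change $\Lip(u)$ at density points of $S$. So $\lip(u|_S)<\Lip(u|_S)$ on a set of positive measure. By Theorem \ref{known}(c), $S$ is not a Lipschitz differentiability space. \qed
\end{appendices}

\end{document}
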